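# Distinct perpendicular bisectors without the Guth–Katz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a finite set in the plane such that every line and every circle misses at least $k$ of its points. We prove that $P$ determines at least $k^{3/2}/2400$ distinct perpendicular bisectors. This implies Lund's $n^{52/35-\varepsilon}$ theorem and removes the logarithmic loss in the later argument of Lund and Petridis. The proof takes about a page, and the only result it quotes is Beck's 1983 theorem on connecting lines.

## 1. Introduction

Let $P$ be a set of $n$ points in the Euclidean plane, and let $\mathcal B(P)$ be the set of perpendicular bisectors of pairs of distinct points of $P$. Equally spaced points on a line or around a circle have only $O(n)$ bisectors. Lund, Sheffer and de Zeeuw conjectured that $|\mathcal B(P)|=\Omega_\delta(n^2)$ whenever no line or circle contains $(1-\delta)n$ points of $P$ (see [5, 7]).

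### Previous results

Lund, Sheffer and de Zeeuw [7] proved that if no line or circle contains $K$ points, then
$$|\mathcal B(P)|=\Omega_\varepsilon\big(\min\{K^{-2/5}n^{8/5-\varepsilon},\,K^{-1}n^2\}\big).$$
This is trivial when $K$ is proportional to $n$. For that range Lund proved the following.

**Lund's theorem [5].** *For all $\delta,\varepsilon>0$ there is $c>0$ such that either some line or circle contains at least $(1-\delta)n$ points of $P$, or $|\mathcal B(P)|\ge c\,n^{52/35-\varepsilon}$.*

His proof bounds a restricted bisector energy, that is, a count of pairs of pairs with the same bisector. It has four ingredients:

1. a separate argument for lines and circles containing a positive fraction of $P$;
2. point–circle and point–line incidence bounds, used to discard pairs on rich circles and lines;
3. an incidence theorem for varieties in $\mathbb R^4$, proved by polynomial partitioning;
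4. the Guth–Katz bound [4] on the number of pairs of congruent segments.

The strongest and simplest later proof that I know of is due to Lund and Petridis [6], who state their result for $\delta=1/2$. They replace ingredient 3 by an argument using Beck's theorem and keep the rest. As they note, their proof still relies on the full strength of the Guth–Katz theorem. It gives $\Omega(n^{3/2}/\sqrt{\log n})$ bisectors. (Theorem 3 in the arXiv version of [6] prints the logarithm in the numerator. It is deduced by Cauchy–Schwarz from an energy bound of order $n^{5/2}\sqrt{\log n}$, which puts the logarithm in the denominator.)

### What is new

**Theorem 1.** *Let $k\ge1$ be an integer. If every line and every circle misses at least $k$ points of $P$, then*
$$|\mathcal B(P)|\ \ge\ \frac{k^{3/2}}{2400}.$$

Taking $k=\lceil\delta n\rceil$ gives the following.

**Corollary 2.** *For every $\delta>0$, either some line or circle contains at least $(1-\delta)n$ points of $P$, or $|\mathcal B(P)|\ge(\delta n)^{3/2}/2400$.*

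Since $3/2>52/35$, this proves Lund's theorem for all $\delta$ and $\varepsilon$, with $c=\delta^{3/2}/2400$. It does not settle the quadratic conjecture, and the bound of [7] remains stronger when $K\le n^{1/4-\eta}$ for a fixed $\eta>0$.

The proof uses no energy estimate and none of the four steps above. Its only quoted input is the following classical theorem. A line is *spanned* by a set if it contains at least two of its points.

**Beck's theorem** ([1]; the constant is due to Payne and Wood [8]). *If $Q$ is a set of $m$ points in the plane and every line contains at most $m-k$ of them, then $Q$ spans at least $km/98$ lines.*

The appendix recalls how the case needed for Lund's theorem follows in a few lines from the Szemerédi–Trotter theorem, which is already used in ingredient 2.

### The idea and its sources

Reflecting in the bisector of $a,b$ and then in the bisector of $b,c$ carries $a$ to $c$. By Beck's theorem, varying $b$ produces $\Omega(k)$ different motions for an average pair $(a,c)$. An interpolation argument shows that this requires $\Omega(k^3)$ motions in total. But $N$ bisectors give at most $N^2$ such motions, so $N^2=\Omega(k^3)$.

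Viewing the motions that take $a$ to $c$ as a line in three-space is the framework of Elekes–Sharir [3] and Guth–Katz [4]. The interpolation argument is modelled on Dvir's proof of the finite field Kakeya conjecture [2]. The device of evaluating at parameter zero also appears in work of Pham, Shen, Tran and Xue [9], who use it to count Elekes–Sharir lines in a plane or a quadric. Compositions of two reflections were used in the study of bisectors in [7], and Beck's theorem in [6].

## 2. Proof of Theorem 1

Identify the plane with $\mathbb C$. A *motion* is a map $g(z)=uz+v$ with $u,v\in\mathbb C$ and $|u|=1$.

**Lemma 3.** *Let $P\subset\mathbb C$ have $n$ points, let $G$ be a finite set of motions, and put $d=\lfloor(6|G|)^{1/3}\rfloor$. Call a pair $(a,c)\in P^2$* rich *if more than $d$ motions in $G$ take $a$ to $c$. Then there are at most $dn$ rich pairs.*

*Proof.* Represent the motion $g(z)=uz+v$ by the point
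$$g^*=(u,\ v,\ u\bar v)\in\mathbb C^3.$$
The polynomials in $\mathbb C[X,Y,Z]$ of degree at most $d$ form a vector space of dimension $\binom{d+3}{3}>(d+1)^3/6>|G|$. So some nonzero polynomial $F$ of degree at most $d$ vanishes at $g^*$ for every $g\in G$. These points have nonzero first coordinate, so we may divide $F$ by the largest power of $X$ that divides it. We may therefore assume that
$$f(Y,Z):=F(0,Y,Z)$$
is a nonzero polynomial.

If $g(a)=c$, then $v=c-ua$. Since $u\bar u=1$, this gives
$$g^*=(u,\ c-ua,\ u\bar c-\bar a).$$
Distinct motions taking $a$ to $c$ have distinct values of $u$. Hence, if $(a,c)$ is rich, the polynomial
$$F(T,\ c-Ta,\ T\bar c-\bar a)\in\mathbb C[T]$$
has more than $d$ roots. Its degree is at most $d$, so it vanishes identically. Setting $T=0$, we find that
$$f(c,-\bar a)=0\qquad\text{for every rich pair }(a,c).$$

It remains to make the usual Schwartz–Zippel count. Let $e$ be the degree of $f$ in $Z$. The coefficient of $Z^e$ is a nonzero polynomial in $Y$ of degree at most $d-e$. So it vanishes at no more than $d-e$ points $c\in P$, and each of these allows at most $n$ choices of $a$. Every other $c\in P$ allows at most $e$ choices of $a$. The total is at most $(d-e)n+en=dn$. $\square$

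Now let $P$ and $k$ be as in Theorem 1. Note that $n\ge4$, since any three points lie on a line or circle. Put $N=|\mathcal B(P)|$, and let $G$ be the set of compositions of two reflections in lines of $\mathcal B(P)$. Then $G$ is a set of at most $N^2$ motions. Let $d$ be as in Lemma 3.

**Step 1: many lines.** Fix $a\in P$. For $b\ne a$ write $b'=1/(b-a)$, and put
$$P_a=\{b' : b\in P\setminus\{a\}\}.$$
For $c\in P\setminus\{a\}$, let $r(a,c)$ be the number of lines through $c'$ that are spanned by $P_a$. Clearly $r(a,c)\le n-1$.

The preimage of a line under $z\mapsto1/(z-a)$, together with the point $a$, is a line or a circle. So every line misses at least $k$ of the $n-1$ points of $P_a$. By Beck's theorem, $P_a$ spans at least $k(n-1)/98$ lines. Each of them is counted in $r(a,c)$ for at least two points $c$. Summing over $a$ gives
$$\sum_{a\ne c}r(a,c)\ \ge\ \frac{2k\,n(n-1)}{98},\tag{1}$$
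where the sum is over ordered pairs of distinct points of $P$.

**Step 2: different lines give different motions.** We claim that at least $r(a,c)$ motions in $G$ take $a$ to $c$.

The reflection in the bisector of $a$ and $b$ is
$$\sigma_{ab}(z)=b-(b-a)\,\overline{\left(\frac{z-a}{b-a}\right)}.$$
Indeed, in the coordinate $\zeta=(z-a)/(b-a)$ this is the map $\zeta\mapsto1-\bar\zeta$. For distinct $a,b,c\in P$, substitution gives
$$\sigma_{bc}(\sigma_{ab}(z))=c+\frac{w}{\bar w}\,(z-a),\qquad\text{where}\quad w=\frac{c-b}{b-a}=(c-a)(b'-c').$$
This motion belongs to $G$ and takes $a$ to $c$.

The ratio $w/\bar w$ determines $w$ up to a nonzero real factor. With $a$ and $c$ fixed, it therefore determines the line through $c'$ and $b'$. Choosing one point $b'\in P_a\setminus\{c'\}$ on each of the $r(a,c)$ lines thus gives $r(a,c)$ different motions, as claimed.

**Step 3: counting.** By Step 2 and Lemma 3, at most $dn$ pairs have $r(a,c)>d$. Each of these has $r(a,c)\le n-1$. There are at most $n(n-1)$ other pairs, and each contributes at most $d$. Hence
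$$\sum_{a\ne c}r(a,c)\ \le\ 2d\,n(n-1).\tag{2}$$
Comparing (1) and (2) gives $d\ge k/98$. Therefore
$$6N^2\ \ge\ 6|G|\ \ge\ d^3\ \ge\ \frac{k^3}{98^3}.$$
Since $6\cdot98^3=5{,}647{,}152<2400^2$, we conclude that $N\ge k^{3/2}/2400$. $\blacksquare$

## Appendix: the required case of Beck's theorem

The proof above is complete. The following standard argument is included only to show that Lund's theorem needs no input beyond the Szemerédi–Trotter theorem [10]. That theorem provides an absolute constant $C\ge1$ such that, for $j\ge2$, at most $C(m^2/j^3+m/j)$ lines contain $j$ or more points of a given $m$-point set.

Suppose that no line contains more than $(1-\delta)m$ of the $m$ points, where $0<\delta<1$. Put $J=32C/\delta$, and sort the $m(m-1)$ ordered pairs of distinct points by the line they span.

- There are $h=O(m^{1/3})$ lines with more than $m^{2/3}$ points. Two lines share at most one point, so the numbers of points on these lines sum to at most $m+\binom h2$. These lines therefore carry at most $(1-\delta)m^2+O(m^{5/3})$ pairs.
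- The lines with between $J$ and $m^{2/3}$ points carry at most
$$\sum_j 4j^2\cdot C\left(\frac{m^2}{j^3}+\frac mj\right)\le\frac{\delta m^2}{4}+O(m^{5/3})$$
pairs, where $j$ runs over those of $J,2J,4J,\dots$ that are at most $m^{2/3}$.

For $m$ large in terms of $\delta$, at least $\delta m^2/2$ pairs remain, all on lines with fewer than $J$ points. So the set spans at least $\gamma m^2$ lines, where $\gamma=\delta/(2J^2)$.

Using this estimate in Step 1, with $m=n-1$ and $k=\lceil\delta n\rceil$, gives $d\ge\gamma(n-1)$ in Step 3. Hence $|\mathcal B(P)|=\Omega_\delta(n^{3/2})$, with bounded $n$ absorbed into the constant.
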